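\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\aveN}{\frac{1}{N}\sum_{n=1}^N}
\newcommand{\veps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}\smallskip\par}

\begin{document}

\title{Quantitative divergence of weighted square averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $P\in\Z[\cdot]$, Buczolich and Eisner showed that the averages
$$
\aveN e(\theta P(n))T^{n^2}f
$$
diverge for some $f\in L^1$ if $\theta$ is rational or lies in a certain non-explicit residual set. We give an explicit Diophantine condition for divergence. It holds, for example, if for every $A$ the inequality $|\theta-b/q|\le q^{-(\log\log q)^A}$ is solvable for infinitely many prime powers $q$. For rational $\theta$, including the unweighted case $\theta=0$, we find $f$ in $L(\log\log\log L)^{1-\veps}$.

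The same construction shows that a bounded weight can satisfy an $L^1$ pointwise theorem along the squares only if its averages tend to zero in norm. In the other direction, for $P(n)=n$ we prove convergence for all $f\in L^1$ along sparse sequences of times when $\theta$ is irrational and not Liouville, and also for an explicit Liouville number.
\end{abstract}

\maketitle

\section{Introduction}

Birkhoff's ergodic theorem holds for every integrable function. Many of its generalizations are proved by Fourier methods which reach $L^p$ for $p>1$ but not $L^1$, and at this endpoint the answer depends on the arithmetic of the averages. Three lines of research are relevant here.

\begin{itemize}
\item
Averages along the squares converge a.e.\ for $f\in L^p$, $p>1$, by Bourgain \cite{B88,B}, and can diverge for $f\in L^1$ by Buczolich, Mauldin \cite{BuM}. LaVictoire \cite{LaV} extended the divergence to higher powers, to the primes and to every subsequence of the averages. For short intervals see Fragkos, Mousavi, Stokolosa \cite{FMS}, and for squares of primes see Mousavi \cite{Mo}.

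\item
Pointwise theorems in $L^1$ do hold along some thin sequences without arithmetic bias, see Urban, Zienkiewicz \cite{UZ}, Christ \cite{C} and, for random sequences of quadratic growth, Burstein, Catani, Krause \cite{BCK}.

\item
Weights of the form $e(\theta P(n))$, where $e(x):=e^{2\pi i x}$, go back to Wiener, Wintner \cite{WW} and Lesigne \cite{Le}. For averages along squares with linear weights, convergence in $L^p$, $p>1$, is due to Bourgain \cite{B} and Eisner, Krause \cite{EK}. The case $p=1$ was taken up by Buczolich, Eisner \cite{BE}.
\end{itemize}

By a \emph{system} $(X,\mu,T)$ we mean an ergodic invertible measure-preserving transformation of a nonatomic standard probability space. For a bounded sequence $a=(a_n)$ put
$$
\sigma_N^a f:=\aveN a_nT^{n^2}f,
$$
and write $\sigma_N^{(\theta)}$ when $a_n=e(\theta P(n))$.

\begin{definition}
Let $\cN\subset\N$ be infinite. The weight $a$ is \emph{$L^1$-universally bad along $\cN$} if in every system there is $f\in L^1$ for which $(\sigma_N^af)_{N\in\cN}$ diverges on a set of positive measure. A subset of $\N$ is \emph{sparse} if any two of its elements $N<N'$ satisfy $N'\ge N^2$.

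Given $P\in\Z[\cdot]$, let $\cM$ be the set of $\theta\in[0,1)$ for which $(e(\theta P(n)))$ is $L^1$-universally bad along $\N$. Let $\cM_s\subset\cM$ be the set of $\theta$ for which it is so along some sparse set.
\end{definition}

The main theorem of \cite{BE} states that $\cM$ is a dense $G_\delta$ set containing the rationals and a dense set of Liouville numbers. That paper asks whether $\cM$ contains every Liouville number, and whether any number is $L^1$-good. Its irrational examples come from nested intervals whose lengths depend on unquantified parameters of \cite{BuM}, so no Diophantine condition results. We are not aware of a later one, nor of an explicit Orlicz class smaller than $L^1$ in which square averages were known to diverge.

We supply both. Below, $\omega(q)$ is the number of distinct prime factors of $q$, and a Young function is a convex, strictly increasing $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$.

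\begin{thm}\label{thm:main}
Let $P\in\Z[\cdot]$ and $\theta\in[0,1)$.
\begin{enumerate}
\item[(a)] Let $\theta$ be rational and let $\Phi$ be a Young function with
$$
\Phi(t)=o\Big(\frac{t\log\log\log t}{\log\log\log\log t}\Big)\quad\text{as }t\to\infty.
$$
Then in every system there is $f$ with $\int\Phi(|f|)\,d\mu<\infty$ such that $(\sigma_N^{(\theta)}f)$ is unbounded on a set of positive measure.
\item[(b)] Suppose that there are integers $b_j$, integers $q_j\to\infty$ and reals $A_j\ge 3$ with
\begin{equation}\label{eq:dioph}
\Big|\theta-\frac{b_j}{q_j}\Big|\le q_j^{-(\log\log q_j)^{A_j}}
\qquad\text{and}\qquad
\frac{\log\log A_j}{\omega(q_j)}\to\infty .
\end{equation}
Then $\theta\in\cM_s$.
\item[(c)] For $0<\veps<1$, the set $\cM_s$ has infinite Hausdorff measure in every subinterval of $[0,1)$ with respect to the gauge $\exp(-(\log 1/t)^{1-\veps})$.
\end{enumerate}
\end{thm}

The fractions in (b) need not be reduced. If $\omega(q_j)$ is bounded, then (b) differs from the Liouville condition only in having the exponent $(\log\log q_j)^{A_j}$ in place of $A_j$. Condition \eqref{eq:dioph} does not involve $P$. It holds for every rational number (take $q_j=q^j$ with $q\ge2$) and for $\sum_j2^{-2^{2^j}}$. Since $\omega(q)=o(\log q)$, it also holds on the residual set of those $\theta$ for which $|\theta-b/q|<1/\exp\exp\exp q$ is solvable for infinitely many $q$.

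Our construction applies to weights with no structure at all.

\begin{thm}\label{thm:weights}
Let $a$ be bounded and $\cN\subset\N$ infinite. Suppose that for some $\alpha\in\R$ the means $\aveN a_ne(\alpha n^2)$ do not tend to zero along $\cN$. Then in every system there is $f\in L^1$ with $\sup_{N\in\cN}|\sigma_N^af|=\infty$ a.e.
\end{thm}

By the spectral theorem, a bounded weight which is not $L^1$-universally bad along $\N$ must therefore satisfy $\|\sigma_N^af\|_2\to0$ for all $f\in L^2$ in all systems. Taking for $a$ an indicator function, we also see that $(k_n^2)$ is $L^1$-universally bad whenever $(k_n)$ has positive upper density. The case $a_n=1$ is LaVictoire's theorem for squares \cite{LaV}.

The last result limits the size of $\cM_s$. Let $s_j$ be the product of the primes in $(2^{2^{j-1}},2^{2^j}]$ and put $\theta_0:=\sum_{j\ge1}1/s_j$. We will see that $\theta_0$ is a Liouville number satisfying the first half of \eqref{eq:dioph} with $A_j\to\infty$.

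\begin{thm}\label{thm:conv}
Assume one of the following.
\begin{enumerate}
\item[(a)] $P\in\Z[\cdot]$ is not of the form $c_2n^2+c_0$, and $\theta$ is irrational and not Liouville.
\item[(b)] $P(n)=n$ and $\theta=\theta_0$.
\end{enumerate}
Then in every system $\sigma_N^{(\theta)}f\to0$ a.e.\ for all $f\in L\log L$. Along any sparse set the same holds for all $f\in L^1$. In particular $\theta\notin\cM_s$.
\end{thm}

Thus the dependence on $\omega(q_j)$ cannot be removed from Theorem \ref{thm:main}(b). For linear weights and sparse times, the first question of \cite{BE} has a negative answer and the second a positive one. For the full sequence of times we settle neither, see Section \ref{sec:questions}.

The building block of our construction is due to Buczolich and Mauldin \cite{BuM}, and we use it in the form outlined in \cite[Section 2]{LaV}. One deletes a function on a thickened set of quadratic residues and serves that set, at a later time, by a function concentrated on a short interval. The new ingredient is a single recursion controlled by second moments. It replaces the pairwise independent families, the periodic rearrangements and the Poisson spacing theorems used in those papers, and it gives explicit bounds. The splitting by height in Section \ref{sec:conv} is standard, see \cite{UZ,C,LaV2}. Theorem \ref{thm:conv}(a) merely combines it with Weyl's inequality, in the spirit of \cite{EK}.

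\section{Main tool}

For periodic functions and sets on $\Z$ we write $\E$ for the mean and $\PP$ for the density. Functions with coprime periods are independent. For periodic $G$ put
$$
SG(x):=\E_nG(x+n^2).
$$

\begin{thm}\label{thm:tool}
Let $M\ge8$ be a power of $2$ and $K:=(4M+1)^M-1$. Let $N_0\le\dots\le N_K$ be positive integers, and let $r_1,\dots,r_K$ be pairwise coprime. Assume that $r_k$ is a product of $m_k$ distinct primes, each at least $m_k^2$, where
$$
2^{m_k}\ge2^KN_{k-1}^2 .
$$
Put $R_0:=1$ and $R_k:=r_1\cdots r_k$. Then there exist
\begin{itemize}
\item an $R_K$-periodic function $F\ge0$ with $\E F=1$,
\item an $R_K$-periodic set $E$ with $\PP(E)\ge1/100$,
\item functions $F_k(x,n)\ge0$, $0\le k\le K$, which are $R_K$-periodic in $x$ and $R_k$-periodic in $n$, with $\E_xF_k(x,n)=1$ for every $n$,
\end{itemize}
such that every $x\in E$ satisfies
\begin{gather}
F(x+n^2)=F_k(x,n)\quad\text{for }0\le k\le K,\ 1\le n\le N_k,\label{eq:freeze}\\
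\max_{0\le k\le K}\E_nF_k(x,n)\ge M/80.\label{eq:large}
\end{gather}
\end{thm}

All the information we need about quadratic residues is contained in the next lemma.

\begin{lemma}\label{lem:block}
Let $B\ge32$ be a power of $2$ and $\gamma:=1/B$. Let $r$ be a product of $m\ge B$ distinct primes, each at least $m^2$. There are an $r$-periodic set $\Delta$ and an $r$-periodic function $h\ge0$ such that, with $\delta:=\PP(\Delta)$ and $\psi:=1-1_\Delta$, the following hold.
\begin{enumerate}
\item[(i)] $\gamma(1-4\gamma)\le\delta\le\gamma$, \ $\E h=\delta$, \ $Sh\ge(1-4\gamma)1_\Delta$ \ and \ $\E(Sh)^2\le\gamma+2\gamma^2$.
\item[(ii)] $\E(1_\Delta S\psi)\ge\frac23\delta$ \ and \ $\E(S\psi)^2\le1-2\gamma+10\gamma^2$.
\item[(iii)] For every $L\in\N$, both $h$ and $\psi$ are constant on $[x,x+L]$ for all $x$ outside a set of density at most $4L2^{-m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
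Let $\nu(x)$ be the number of square roots of $x$ modulo $r$. Thus $\nu=\prod_{p\mid r}(1+\chi_p)$, where $\chi_p$ is the Legendre symbol. Let $\Lambda$ be the set of squares modulo $r$ which are coprime to $r$. Then $\nu=2^m$ on $\Lambda$. Since $\sum_{p\mid r}1/p\le\gamma$, we have $(1-\gamma)2^{-m}\le\PP(\Lambda)\le2^{-m}$.

The number $J:=\gamma2^m$ is an integer less than $r$. Put
$$
h_0:=r2^{-m}1_{\{1,\dots,J\}+r\Z},\qquad Z(x):=\sum_{t=1}^J1_\Lambda(t-x),\qquad \Delta:=\{Z\ge1\}.
$$
Then $\E h_0=\gamma$, \ $\gamma(1-\gamma)\le\E Z\le\gamma$, and
$$
Sh_0(x)=2^{-m}\sum_{t=1}^J\nu(t-x)\ge Z(x).
$$
The mean of $\chi_p(x)\chi_p(x+t)$ is $-1/p$ if $p\nmid t$, and $1-1/p$ otherwise. Hence $\E_x\nu(x)\nu(x+t)$ is at most the number of divisors of $r$ which divide $t$. At most $J^2/d$ ordered pairs $t\ne t'$ in $\{1,\dots,J\}$ are congruent modulo $d$, so
$$
\E Z^2\le\E(Sh_0)^2\le4^{-m}\Big(J2^m+J^2\prod_{p\mid r}(1+1/p)\Big)\le\gamma+2\gamma^2 .
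$$
As $Z$ is integer valued, $2Z-Z^2\le1_\Delta\le Z$. This gives $\gamma-4\gamma^2\le\delta\le\gamma$, and (i) holds for $h:=(\delta/\gamma)h_0$.

If $r\nmid j$, then $S$ multiplies $e(jx/r)$ by a normalised Gauss sum of modulus $(r/\gcd(j,r))^{-1/2}\le\gamma$. So $g:=1_\Delta-\delta$ satisfies $\E(Sg)^2\le\gamma^2\E g^2\le\gamma^2\delta$. Therefore
$$
\E(1_\Delta S\psi)=\delta(1-\delta)-\E(g\,Sg)\ge(1-2\gamma)\delta,\qquad
\E(S\psi)^2\le(1-\delta)^2+\gamma^2\delta,
$$
and (ii) follows.

Finally, $h(x+1)\ne h(x)$ only on two classes modulo $r$, while $Z(x+1)\ne Z(x)$ only if $-x\in\Lambda$ or $J-x\in\Lambda$. Together these $x$ have density at most $4\cdot2^{-m}$, which gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tool}]
Put $B:=4M$ and $\gamma:=1/B$. Since $m_k\ge K\ge B$, Lemma \ref{lem:block} provides $\Delta_k,h_k,\psi_k,\delta_k$ for each $r_k$. Identify $x$ modulo $R_K$ with the tuple $(x_1,\dots,x_K)$ of its residues modulo $r_1,\dots,r_K$. Let $S_k$ be the operator $S$ acting on the coordinate $x_k$ alone, so that $S=S_1\cdots S_K$. Define
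$$
G^*:=\max_{0\le k\le K}S_1\cdots S_kG,
$$
where the term $k=0$ is $G$ itself.

Let $I\subset\{1,\dots,K\}$ be an interval, possibly empty. Call a pair $(G,Y)$ of functions of $(x_k)_{k\in I}$ \emph{admissible on $I$} if $G$ is a polynomial with nonnegative coefficients in the $h_k$ and $\psi_k$, $k\in I$, and
$$
\E G=1,\qquad \E(SG)^2\le4,\qquad 0\le Y\le G^* .
$$

\step{Joining two pairs.}
Let $I_1,\{i\},I_2$ be consecutive intervals, in this order, and let $(G_1,Y_1)$ and $(G_2,Y_2)$ be admissible on $I_1$ and $I_2$. Define
\begin{align*}
G&:=\psi_iG_1+h_iG_2,\\
Y&:=\psi_iY_1+1_{\Delta_i}\big((1-4\gamma)Y_2+\min(SG_1,1)\,S\psi_i\big).
\end{align*}
We check that $(G,Y)$ is admissible on $I_1\cup\{i\}\cup I_2$. By independence, $\E G=(1-\delta_i)+\delta_i=1$. Next,
\begin{align*}
S_1\cdots S_kG&\ge\psi_i\cdot S_1\cdots S_kG_1&&\text{for }k<i,\\
S_1\cdots S_kG&=S\psi_i\cdot SG_1+Sh_i\cdot S_1\cdots S_kG_2&&\text{for }k\ge i.
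\end{align*}
The maximum defining $G_1^*$ is attained at some $k<i$, and the one defining $G_2^*$ at some $k\ge i$. Using the first line outside $\Delta_i$ and the second on $\Delta_i$, we obtain $Y\le G^*$. The second line with $k=K$, independence and $0\le S\psi_i\le1$ give
$$
\E(SG)^2\le4(1-2\gamma+10\gamma^2)+2\gamma+4(\gamma+2\gamma^2)=4-2\gamma+48\gamma^2\le4 .
$$
So the pair is admissible. Since $\psi_i$ and $1_{\Delta_i}$ have disjoint supports,
\begin{equation}\label{eq:sup}
\|Y\|_\infty\le\max(\|Y_1\|_\infty,\|Y_2\|_\infty+1).
\end{equation}
For $u\ge0$ we have $\min(u,1)\ge u/4-u^2/64$, whence $\E\min(SG_1,1)\ge3/16$. With Lemma \ref{lem:block}(ii) and independence this yields
\begin{equation}\label{eq:gain}
\E Y\ge(1-\delta_i)\E Y_1+\delta_i\big((1-4\gamma)\E Y_2+\tfrac18\big).
\end{equation}

\step{The recursion.}
We claim that for $0\le l\le M$, every interval of $(B+1)^l-1$ indices carries an admissible pair with $Y\le l$ and $\E Y\ge l/40$. For $l=0$ take $(G,Y)=(1,0)$.

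Assume the claim for some $l<M$. An interval of $(B+1)^{l+1}-1$ indices consists of $B+1$ intervals of length $(B+1)^l-1$, separated by $B$ single indices. Take the pairs given by the claim on these intervals and join them from left to right. Each time, $(G_1,Y_1)$ is the pair built so far and $(G_2,Y_2)$ is the next new pair. By \eqref{eq:sup} the result satisfies $Y\le l+1$.

Since $4\gamma l\le1$, the last bracket in \eqref{eq:gain} is always at least $l/40+1/10$. The positive part of $l/40+1/10-\E Y$ is initially at most $1/10$, and each of the $B$ steps multiplies it by at most $1-\delta_i\le1-\gamma/2$. At the end it is at most $e^{-1/2}/10<3/40$. Hence $\E Y\ge(l+1)/40$, which proves the claim.

\step{Construction of $F$, $F_k$ and $E$.}
Let $(F,Y)$ be the pair for $l=M$. From $Y\le M$ and $\E Y\ge M/40$ we get $\PP(Y\ge M/80)\ge1/80$. Let $E$ consist of those $x$ with $Y(x)\ge M/80$ for which, for every $i$, both $h_i$ and $\psi_i$ are constant on $[x,x+N_{i-1}^2]$. By Lemma \ref{lem:block}(iii),
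$$
\PP(E)\ge1/80-4K2^{-K}\ge1/100 .
$$
Put
$$
F_k(x,n):=F(x_1+n^2,\dots,x_k+n^2,x_{k+1},\dots,x_K).
$$
If $x\in E$, $n\le N_k$ and $i>k$, then $h_i$ and $\psi_i$ take the same values at $x+n^2$ as at $x$. This gives \eqref{eq:freeze}. By the Chinese remainder theorem $\E_nF_k(x,n)=S_1\cdots S_kF(x)$, so \eqref{eq:large} follows from $Y\le F^*$.
\end{proof}

\section{Transference}

On $\Z$ we take for $T$ the shift $x\mapsto x+1$. The next lemma is the usual tower argument, compare Conze \cite{Cz} and \cite[Section 3]{BE}.

\begin{lemma}\label{lem:tower}
Let $a$ be bounded, $\alpha\in\R$ and $a'_n:=a_ne(\alpha n^2)$. Let $f$ be a periodic function on $\Z$ and $\cN_0\subset\N$ a finite set. In every system there is $\tilde f$ with $\|\tilde f\|_\infty\le\|f\|_\infty$, $\|\tilde f\|_1\le\E|f|$ and
$$
\mu\Big(\max_{N\in\cN_0}|\sigma_N^a\tilde f|\ge\lambda\Big)\ge\frac12\,\PP\Big(\max_{N\in\cN_0}|\sigma_N^{a'}f|\ge\lambda\Big)\quad\text{for all }\lambda>0 .
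$$
\end{lemma}

\begin{proof}
Let $D\ge(\max\cN_0)^2$ be a period of $f$, and take a Rokhlin tower of height $4D$ and measure at least $2/3$. Let $\tilde f$ equal $e(\alpha x)f(x)$ on level $x$, $0\le x<4D$, and vanish outside the tower. On each level $x<3D$ we have $|\sigma_N^a\tilde f|=|\sigma_N^{a'}f(x)|$ for $N\in\cN_0$. These levels have total measure at least $1/2$.
\end{proof}

We use two classical principles. The first is due to Sawyer \cite{S}, see also \cite[Section 3]{BE}. If a sequence of bounded operators on $L^1$ commutes with an ergodic $T$ and fails the weak $(1,1)$ maximal inequality, then for some $f\in L^1$ the maximal function is infinite a.e. Together with Lemma \ref{lem:tower}, this gives the following criterion.

\begin{lemma}\label{lem:crit}
Let $a,a'$ be as above and let $\cN$ be infinite. Suppose that
$$
\lambda\,\PP\Big(\max_{N\in\cN_0}|\sigma_N^{a'}f|\ge\lambda\Big)
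$$
is unbounded as $\lambda$ ranges over $(0,\infty)$, $\cN_0$ over the finite subsets of $\cN$, and $f$ over the periodic functions with $\E|f|=1$. Then in every system there is $f\in L^1$ with $\sup_{N\in\cN}|\sigma_N^af|=\infty$ a.e.
\end{lemma}

The second is the Banach principle, see \cite[Chapter 1]{G}. Let $V$ be a Banach space continuously embedded in $L^1$, and suppose that $\sup_N|\sigma_N^af|<\infty$ a.e.\ for every $f\in V$. Then $\mu(\sup_N|\sigma_N^ag_j|\ge1)\to0$ whenever $\|g_j\|_V\to0$.

\section{Proof of Theorem \ref{thm:weights}}

\begin{proof}[Proof of Theorem \ref{thm:weights}]
Put $a'_n:=a_ne(\alpha n^2)$. For $N,D\in\N$ define the $D$-periodic function
$$
a^{N,D}(n):=\frac DN\sum_{l\le N,\ l\equiv n\ (D)}a'_l .
$$
By a diagonal argument there is an infinite $\cN'\subset\cN$ along which $a^{N,D}$ converges to some $a^D$ for every $D$, with $z:=a^1\ne0$. We have $|a^D|\le\|a\|_\infty$ and $\E a^D=z$. If $W\mid D$, then $a^W$ is the orthogonal projection of $a^D$ onto the $W$-periodic functions.

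Fix $M$ and $K$ as in Theorem \ref{thm:tool} and put $\eta:=1/(400(K+1))$. Choose $W$ with $\E|a^W|^2\ge\sup_D\E|a^D|^2-\eta^2$. By Pythagoras' theorem, $\E|a^D-a^W|\le\eta$ for every multiple $D$ of $W$. We can therefore choose $N_0,r_1,N_1,\dots,r_K,N_K$ one after another so that the hypotheses of Theorem \ref{thm:tool} hold, $N_k\in\cN'$, every $r_k$ is coprime to $W$, and
$$
\E|a^{N_k,WR_k}-a^W|\le2\eta\quad\text{for }0\le k\le K .
$$
Let $F,F_k,E$ be given by that theorem, and put
$$
\rho_k(x):=\E_n\big((a^{N_k,WR_k}(n)-a^W(n))F_k(x,n)\big).
$$
Since $\E_xF_k(x,n)=1$, we have $\E|\rho_k|\le2\eta$. Hence $\PP(\max_k|\rho_k|\ge1)\le1/200$. For $x\in E$, equation \eqref{eq:freeze} and the coprimality of $W$ and $R_k$ give
$$
\sigma_{N_k}^{a'}F(x)=\E_n\big(a^{N_k,WR_k}(n)F_k(x,n)\big)=z\,\E_nF_k(x,n)+\rho_k(x).
$$
By \eqref{eq:large}, $\max_k|\sigma_{N_k}^{a'}F|\ge|z|M/80-1$ on a set of density at least $1/200$. As $M$ is arbitrarily large, Lemma \ref{lem:crit} applies.
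\end{proof}

\section{Reduction}

All three parts of Theorem \ref{thm:main} follow from one finite statement.

\begin{thm}\label{thm:claim}
For every $P\in\Z[\cdot]$ there are $c\in(0,1)$ and $M_0$ with the following property. Let $b$ and $q\ge10^4$ be integers, let $M\ge M_0$ be a power of $2$, and put
$$
Q:=q^{(\log\log q)^{M^{3M}}}.
$$
Then there are a periodic function $f$ with $0\le f\le Q$ and $\E f=1$, and a nonempty sparse set $\cN_0\subset[q,Q]$, such that
$$
\PP\Big(\max_{N\in\cN_0}|\sigma_N^{(\theta)}f|\ge c^{\omega(q)}M-1\Big)\ge c^{\omega(q)}
$$
whenever $|\theta-b/q|\le1/Q$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Theorem \ref{thm:claim}]
(a) Write $\theta=b/q$ with $q\ge10^4$, put $\kappa:=c^{\omega(q)}$, and let $M\to\infty$ through the powers of $2$. Then $\log\log\log Q\sim3M\log M$, so the assumption on $\Phi$ gives $\Phi(Q)/Q=o(M)$.

Transfer the function $f$ to the given system by Lemma \ref{lem:tower} with $\alpha=0$, and put $g_M:=2\tilde f/(\kappa M)$. For large $M$,
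$$
\mu\Big(\sup_N|\sigma_N^{(\theta)}g_M|\ge1\Big)\ge\kappa/2 .
$$
By convexity, $\Phi(t)\le t\Phi(Q)/Q$ on $[0,Q]$. So for each fixed $s>0$ and large $M$,
$$
\int\Phi(s|g_M|)\,d\mu\le\frac{2s}{\kappa M}\cdot\frac{\Phi(Q)}Q\to0 .
$$
Thus $g_M\to0$ in the Luxemburg norm of the Orlicz space $L^\Phi\subset L^1$. By the Banach principle, some element of $L^\Phi$ has unbounded averages on a set of positive measure. A small positive multiple of it is the required function.

(b) Let $M_j$ be the largest power of $2$ not exceeding $\sqrt{\log A_j}$. For large $j$ we have $M_j^{3M_j}\le\exp(M_j^2)\le A_j$. Hence Theorem \ref{thm:claim} applies to $b_j,q_j,M_j$ and $\theta$, and gives a sparse set $\cN_j\subset[q_j,Q_j]$. By the second half of \eqref{eq:dioph},
$$
c^{\omega(q_j)}\big(c^{\omega(q_j)}M_j-1\big)\to\infty .
$$
Pass to a subsequence with $q_{j+1}\ge Q_j^2$. Then $\bigcup_j\cN_j$ is sparse, and Lemma \ref{lem:crit} shows that $\theta\in\cM_s$.

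(c) Put $l_j:=2^{2^j}$. Choose $j_0\ge5$ so that the given interval contains a closed dyadic interval of length $2^{-l_{j_0}}$, and fix the first $l_{j_0}$ binary digits of $\theta$ accordingly. For $j\ge j_0$ let the digits in the positions $l_j<l\le2^{j^2}l_j$ be zero. Let all other digits be independent fair bits, and let $\rho$ be the distribution of $\theta$.

Every such $\theta$ satisfies \eqref{eq:dioph} with $q_j=2^{l_j}$ and $A_j=j$, because $\log\log q_j\le2^j$. So $\rho$ is carried by $\cM_s$.

Note that $2^{j^2}l_j\le l_{j+1}/2$. Hence for $j>j_0$ and $l_j\le l<l_{j+1}$, at least $l/2^{j^2+2}=l^{1-o(1)}$ of the first $l$ digits are random. It follows that
$$
\rho(I)\le\exp\big(-(\log1/|I|)^{1-o(1)}\big)
$$
uniformly over intervals $I$ as $|I|\to0$. The mass distribution principle gives (c).
\end{proof}

\section{Proof of Theorem \ref{thm:claim}}

We write $\|t\|$ for the distance from $t$ to the nearest integer.

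\begin{proof}[Proof of Theorem \ref{thm:claim}]
Let $d:=\max(\deg P,1)$. There is $L=L(d)$ such that every real polynomial $g$ of degree at most $d$ with $g(0)=0$ satisfies $\|g(l)\|<1/3$ for some $1\le l\le L$. Indeed, each $g$ admits some such $l\in\N$. This is clear if its coefficients are rational, and follows from Weyl's equidistribution theorem otherwise. For fixed $l$ the condition is open on the torus of coefficients, and compactness gives $L$.

\step{Construction of $W$.}
Write $b/q\equiv\sum_{p\mid q}b_p/p^{v_p}\pmod 1$, where $q=\prod p^{v_p}$. Fix $p$, write $v=v_p$, and put
$$
g(n):=b_p\big(P(n)-P(-n)\big)/p^v .
$$
Call $n$ \emph{good} if $\|g(n)\|<1/3$. This property is $p^v$-periodic. Applying the definition of $L$ to $l\mapsto g(lt)$, we see that every $t\in\N$ has a good multiple $lt$ with $l\le L$. Each integer arises in this way from at most $L$ values of $t$, so the good integers have density at least $L^{-2}$.

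Let $s\ge0$ be the largest integer with $p^s\le4L^2$. The integers $n$ with $p^{s+1}\mid2n$ have density less than $1/(2L^2)$. So the good $n$ with $p^{s+1}\nmid2n$ have density at least $1/(2L^2)$. Put
$$
W_p:=p^{v+s},\qquad w_p(x):=\sum_{n\bmod W_p,\ W_p\mid x+n^2}e\big(b_pP(n)/p^v\big).
$$
Let $n$ be good with $p^{s+1}\nmid2n$, and let $n'^2\equiv n^2\pmod{W_p}$. Then $p^{s+1}$ cannot divide both $n'-n$ and $n'+n$, so $n'\equiv\pm n\pmod{p^v}$. Thus the number $k$ of such $n'$ modulo $W_p$ satisfies $1\le k\le2p^s\le8L^2$. By the symmetry $n'\mapsto-n'$,
$$
|w_p(-n^2)|=k\,|\cos\pi g(n)|\ge1/2 .
$$
Counting the residues $-n^2$, we obtain $\PP(|w_p|\ge1/2)\ge1/(16L^4)$.

Now put $W:=\prod_{p\mid q}W_p$ and $w:=\prod_{p\mid q}w_p$. Then $q\le W\le Cq$ with $C=C(d)$. By the Chinese remainder theorem,
\begin{equation}\label{eq:w}
w(x)=\sum_{n\bmod W,\ W\mid x+n^2}e\big(bP(n)/q\big),\qquad
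\PP\big(|w|\ge2^{-\omega(q)}\big)\ge(16L^4)^{-\omega(q)} .
\end{equation}

\step{Construction of $r_k$ and $N_k$.}
Let $K$ be as in Theorem \ref{thm:tool}. The estimates below hold once $M_0$ is large in terms of $P$. Put $N_0:=W$. Given $N_{k-1}$, let $m_k$ be the least integer with $2^{m_k}\ge2^KN_{k-1}^2$. The interval $[m_k^2,2m_k^2]$ contains at least $2m_k$ primes, and fewer than $m_k$ of them divide $N_{k-1}$. Let $r_k$ be the product of $m_k$ of the others, and put $N_k:=N_{k-1}r_k=WR_k$.

The hypotheses of Theorem \ref{thm:tool} hold, and $W$ is coprime to $R_K$. Since $r_k\ge2^{m_k}\ge N_{k-1}$, the set $\cN_0:=\{N_0,\dots,N_K\}$ is sparse.

Next we bound $N_K$. From $r_k\le(2m_k^2)^{m_k}$ we get
$$
m_{k+1}\le m_k+1+2\log r_k/\log2\le m_k(\log m_k)^2 .
$$
Put $U:=K+\log m_1$. Then $m_k\le m_1U^{4(k-1)}$ for $k\le K+1$ by induction, since this bound implies $\log m_k\le\log m_1+4K\log U\le U^2$. With $\tau:=\log\log q\ge2$ we have $m_1\le K\log q$ and $U\le\tau^K$. Therefore
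$$
\log N_K\le m_{K+1}\le K\tau^{4K^2}\log q\le\tau^{5K^2}\log q .
$$
As $6K^2\le M^{3M}$, it follows that $N_K^{2^{K^2}}\le Q$. In particular $\cN_0\subset[q,Q]$ and
\begin{equation}\label{eq:small}
2\pi N_K\max_{1\le n\le N_K}|P(n)|\le Q .
\end{equation}

\step{Construction of $f$.}
Let $F,F_k,E$ be given by Theorem \ref{thm:tool} and put $f:=W1_{W\Z}F$. This function is nonnegative, has period $N_K$ and has mean $1$. Hence $f\le N_K\le Q$. For $x\in E$, equation \eqref{eq:freeze} and $N_k=WR_k$ give
$$
\sigma_{N_k}^{(b/q)}f(x)=\E_n\big(e(bP(n)/q)\,W1_{W\Z}(x+n^2)\,F_k(x,n)\big)=w(x)\,\E_nF_k(x,n).
$$
The set $E$ and the function $w$ are independent. By \eqref{eq:large} and \eqref{eq:w},
$$
\PP\Big(\max_k|\sigma_{N_k}^{(b/q)}f|\ge2^{-\omega(q)}\frac M{80}\Big)\ge\frac{(16L^4)^{-\omega(q)}}{100}.
$$
By \eqref{eq:small}, replacing $b/q$ by any $\theta$ with $|\theta-b/q|\le1/Q$ changes each of these averages by at most $1$. Since $\omega(q)\ge1$, the theorem holds with $c:=1/(1600L^4)$.
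\end{proof}

\section{Proof of Theorem \ref{thm:conv}}\label{sec:conv}

We split the weight into a part which is small on average and a part with small exponential sums.

\begin{lemma}\label{lem:conv}
Let $0<\delta<1$. Suppose that for every large $H=2^k$ we can write $a_n=u_n+v_n$ for $n\le H$, where $|v_n|\le2$,
$$
\sum_{n\le H}|u_n|\le\frac H{k^2},\qquad\text{and}\qquad
\Big|\sum_{n\le N}v_ne(\alpha n^2)\Big|\le H^{1-\delta}\quad\text{for all }N\le H,\ \alpha\in\R .
$$
Then in every system $\sigma_N^af\to0$ a.e.\ for $f\in L\log L$. Along any sparse set the same holds for $f\in L^1$.
\end{lemma}

\begin{proof}
Put $\veps:=\delta/3$. For each $H$ split $f=f_1+f_2+f_3$ according to whether $|f|\le H^\veps$, $H^\veps<|f|\le H$ or $|f|>H$. For $H/2<N\le H$,
$$
|\sigma_N^af|\le\frac2H\sum_{n\le H}|u_n|T^{n^2}|f|+\sum_{i=1}^3\frac2H\Big|\sum_{n\le N}v_nT^{n^2}f_i\Big| .
$$
The first term has integral at most $2\|f\|_1/k^2$, so it tends to zero a.e. The terms with $f_3$ vanish outside a set of measure at most $H\mu(|f|>H)$, which is summable in $k$.

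In the term with $f_1$, round $N$ down to a multiple of $\lceil H^{1-2\veps}\rceil$. This costs $O(H^{-\veps})$ uniformly and leaves at most $H^{2\veps}$ nonzero values of $N$. By the spectral theorem, the squared $L^2$ norms of the resulting terms add up to at most
$$
4H^{2\veps-2\delta}\|f_1\|_2^2\le4H^{-\delta}\|f\|_1 .
$$
This is summable in $k$ as well.

Finally, the maximum over $N$ of the term with $f_2$ has integral at most $4\|f_2\|_1$. A number $t\ge1$ lies in $(H^\veps,H]$ for $O(\log 2t)$ values of $k$, so these integrals are summable if $f\in L\log L$. For only $O(1)$ of those $k$ does $(H/2,H]$ meet a given sparse set. Along that set it therefore suffices that $f\in L^1$.
\end{proof}

We use Weyl's inequality in the following standard form, which follows from \cite[Proposition 4.3]{GT}. For all $d\in\N$ and $\veps>0$ there is $\delta>0$ such that the following holds for large $H$. If $N\le H$ and
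$$
\Big|\sum_{n\le N}e(\alpha_0+\alpha_1n+\dots+\alpha_dn^d)\Big|\ge\frac12H^{1-\delta},
$$
then there is an integer $1\le s\le H^\veps$ with $\|s\alpha_i\|\le H^{\veps-i}$ for $1\le i\le d$.

\begin{proof}[Proof of Theorem \ref{thm:conv}]
We verify the hypothesis of Lemma \ref{lem:conv}.

(a) Take $u_n=0$. The polynomial $P$ has a nonzero coefficient $c_i$ with $i\ne0,2$. If the required bound fails for some $N$ and $\alpha$, then $\|sc_i\theta\|\le H^{\veps-1}$ for some $1\le s\le H^\veps$. Since $\theta$ is irrational and not Liouville, this is impossible for small $\veps$ and large $H$.

(b) Put $y_j:=2^{2^j}$ and $q_j:=s_1\cdots s_j$. The $j$th partial sum of the series for $\theta_0$ is a reduced fraction $b_j/q_j$, and $\beta_j:=\theta_0-b_j/q_j$ lies in $(0,2/s_{j+1}]$. By the prime number theorem,
$$
\log q_j\sim y_j,\qquad\log s_{j+1}\sim y_j^2,\qquad\omega(q_j)\sim y_j/\log y_j .
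$$
So $\beta_j\le q_j^{-(\log q_j)/2}$ for large $j$. This proves the properties of $\theta_0$ stated in the introduction.

Given $H=2^k$, choose $j$ with $q_j^2\le H<q_{j+1}^2$, and write $b,q,\beta$ for $b_j,q_j,\beta_j$. Let $\Gamma$ be the group of the $2^{\omega(q)}$ square roots of $1$ modulo $q$. Put
$$
t_n:=\frac1{|\Gamma|}\sum_{\zeta\in\Gamma}e(\zeta bn/q),\qquad
u_n:=t_ne(\beta n),\qquad v_n:=\big(e(bn/q)-t_n\big)e(\beta n).
$$
By orthogonality $\E|t_n|^2=2^{-\omega(q)}$. Since $k=O(y_j^2)$, for large $H$ we have
$$
\sum_{n\le H}|u_n|\le2H2^{-\omega(q)/2}\le H/k^2 .
$$

Let $\delta\le1/10$ be given by Weyl's inequality for $d=2$ and $\veps=1/10$. Suppose that $|\sum_{n\le N}v_ne(\alpha n^2)|>H^{1-\delta}$ for some $N\le H$ and $\alpha$. Then Weyl's inequality applies to $(\zeta b/q+\beta)n+\alpha n^2$ for some $\zeta\in\Gamma$. It gives $s\le H^{1/10}$ with
$$
\|s(\zeta b/q+\beta)\|\le H^{-9/10},\qquad\|s\alpha\|\le H^{-19/10}.
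$$
Hence $\|sq\beta\|\le qH^{-9/10}$. Since $sq\beta\le2q_{j+1}^{1/5}q_j/s_{j+1}<1/2$, we conclude that $\beta\le H^{-9/10}$. Write $\alpha=l/s+\xi$ with $l\in\Z$ and $|\xi|\le H^{-19/10}$.

As $q$ is odd and squarefree, every $\zeta\in\Gamma$ is $\pm1$ modulo each prime factor of $q$, and so lifts to a square root of $1$ modulo $qs$. The substitution $n\mapsto\zeta n$ then shows that $\E_ne(\zeta bn/q+ln^2/s)$ does not depend on $\zeta$. Thus the $qs$-periodic sequence
$$
\big(e(bn/q)-t_n\big)e(ln^2/s)
$$
has mean zero. On a block of $qs\le H^{3/5}$ consecutive integers in $[1,H]$, the remaining phase $\beta n+\xi n^2$ varies by $O(H^{-3/10})$. Summing over the blocks gives $\sum_{n\le N}v_ne(\alpha n^2)=O(H^{7/10})$, a contradiction.
\end{proof}

\section{Further questions}\label{sec:questions}

The two questions of \cite{BE} remain open for the full sequence of times. We end with three problems suggested by the proofs.

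\begin{itemize}
\item[1)] Is the weak $(1,1)$ constant of $\max_{H\le N\le H^2}\aveN T^{n^2}|f|$ bounded independently of $H$? Such a bound would control the term with $f_2$ in Lemma \ref{lem:conv} for every $f\in L^1$, and so would settle both questions for linear weights.
\item[2)] Can the exponent $(\log\log q_j)^{A_j}$ in \eqref{eq:dioph} be replaced by $A_j$ when the $q_j$ are prime?
\item[3)] In which Orlicz classes do the unweighted averages along squares converge?
\end{itemize}

\end{document}
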